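# Directed percolation as an exact limit of a surface reaction model with infinitely many absorbing states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Jensen [J. Phys. A **27**, L61 (1994)] placed the continuous transition of the CO-NO lattice gas in the class of directed percolation in (2+1) dimensions. This article derives the connection analytically for the same reaction rules on a surface of $n$ coupled layers, the simulated model being the case $n=1$. As $n\to\infty$, the dynamics near the transition converges to the two-dimensional contact process. So do the steady-state order parameter and the ultimate survival probability, and the critical point is found explicitly. In a pure oxygen background the first infection of each site is slowed by exactly $7/10$, while the limiting threshold is the same in all oxygen-nitrogen backgrounds. The exponents at fixed $n$ are not determined.

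---

A continuous transition into an absorbing state is expected, barring special symmetries or conservation laws, to have the critical behaviour of directed percolation (DP) [1]. The standard representative of this class is the contact process [2], in which an occupied site is vacated at rate 1 and fills each vacant neighbour at rate $\Lambda$. For most other models, membership of the class rests on simulations or field theory.

Models with infinitely many absorbing states are more delicate, because inactive regions keep a record of the past which acts back on the activity. Simulations [3,4] and field theory [5] indicate that the static behaviour remains that of DP. Spreading from a seed shows DP exponents in an absorbing configuration produced by the dynamics itself, but not in general [3,4,6]. Grassberger, Chaté and Rousseau [7] proposed to describe this by a DP process whose first infection rate differs from the later ones. Durrett and Schinazi [8] studied such processes rigorously.

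A prominent two-dimensional example is the CO-NO model of Yaldram and Khan [9]. With $*$ denoting a vacancy, its steps are

$$*\to \mathrm{CO},\qquad 2*\to \mathrm{O}+\mathrm{N},\qquad \mathrm{CO}+\mathrm{O}\to 2*,\qquad \mathrm{N}+\mathrm{N}\to 2*. \tag{1}$$

On a graph of degree $q$, each vacancy receives CO at rate $p$. Each ordered pair of adjacent vacancies receives O and N at rate $(1-p)/q$. A new adsorbate reacts at once with a uniformly chosen neighbouring partner, if it has one. Thus CO is never next to O, nor N next to N.

On the triangular lattice, Yaldram *et al.* [10] reported an order parameter exponent near 0.2, far from the DP value. Jensen [11] located the transition at $p=0.1783(1)$ and found spreading and finite-size exponents in agreement with DP. Later work on the model has used simulations and cluster approximations, e.g. [12,13]. Theorems on related catalytic models [14–16] establish poisoning or coexistence in parts of the phase diagram. I know of none that identifies the behaviour at the continuous transition.

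In this article I identify that behaviour for a layered surface. Let $H$ be the triangular or the square lattice. The sites are pairs $(x,i)$ with $x\in H$ and $1\le i\le n$. Each *layer* $i$ is a copy of $H$, and all sites of a *column* $x$ are mutually adjacent. The rules (1) are unchanged. A column holds at most one N, and never both O and CO. Every covering by O and non-adjacent N is absorbing, and I call it a *background*.

Measure time so that NO arrives at rate 1 per ordered pair. Then CO arrives at rate $\lambda=qp/(1-p)$. Put

$$\kappa=\frac{\lambda^{3/2}e^{-\lambda}}{\sqrt{2\pi}},\qquad \Lambda_n=\frac{10}{7}\,\frac{\lambda^2}{n\kappa}. \tag{2}$$

Throughout, $n\to\infty$ with $\Lambda_n\to\Lambda\in(0,\infty)$, so that $\lambda\sim\ln n$.

A column is *dead* if it has no vacancy. A *clash* is a pair of sites in one layer, in distinct columns at distance at most 2, neither of which holds an O. A dead, CO-free column is *natural* if it holds an N that is in no clash. A background is natural if all its columns are. Label a column $1$ if it has a vacancy, $0$ if it is natural, and $-1$ otherwise. Let $\zeta$ be the process on $H$ with rates

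$$1\to0:\ 1,\qquad 0\to1:\ \Lambda k,\qquad -1\to1:\ \tfrac{7}{10}\Lambda k, \tag{3}$$

where $k$ is the number of neighbours in state 1. Without sites in state $-1$, this is the contact process.

**Theorem 1.** *Start from the empty lattice, or from CO-free configurations with no clashes, at most $5\lambda$ vacancies per column, and labels independent of $n$. Then the labels at times $t/\kappa$ converge to $\zeta_t$ in finite-dimensional distributions.*

Let $\Lambda_c$ be the critical value of the contact process on $H$, and $\Theta(\Lambda)$ its survival probability, which is also its stationary density. A *steady state* is a limit point of the time-averaged law of the model started from the empty lattice. Its vacancy density is denoted $\rho_n$.

**Theorem 2.**

*(i) Let $\Lambda<\Lambda_c$ and $n$ be large. From the empty lattice, every column is eventually free of vacancies and CO for ever. Any finite modification of any background is absorbed in finite mean time.*

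*(ii) Let $\Lambda>\Lambda_c$ and $n$ be large. Then $\rho_n>0$, and the activity started by removing one O from any background survives with positive probability.*

*(iii) For every $\Lambda$, $\rho_n/p\to\Theta(\Lambda)$. The ultimate survival probability of a clash-free seed of one or two vacancies, placed in one column of a natural background, also tends to $\Theta(\Lambda)$.*

Solving (2) for $p$ gives the critical point $p_c$ and the scaling variable $\Delta$:

$$np_c=\ln n-\tfrac12\ln(2\pi\ln n)+\ln\frac{7\Lambda_c}{10},\qquad \Delta=n(p-p_c),\qquad \Lambda=\Lambda_c e^{\Delta}. \tag{4}$$

In the window of bounded $\Delta$, the limiting static and spreading functions are therefore those of the contact process. They have exactly its critical exponents, whatever these may be.

Theorem 1 is proved from first principles. Theorem 2 also uses three facts about the contact process.

- **(C1)** For $\Lambda<\Lambda_c$, the probabilities that a single seed survives to time $t$, or ever reaches distance $L$, decay exponentially in $t$ and $L$ [17].
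- **(C2)** Every translation-invariant stationary law is a mixture of the empty state and the limit law from full occupancy [18]. Moreover $\Theta(\Lambda_c)=0$ [19,20].
- **(C3)** For $\Lambda>\Lambda_c$ there is $c>0$ such that the process confined to an $L\times L$ box, and started full, survives to time $e^{cL^2}$ with probability tending to one [21], [2, Sec. I.3].

Fact (C3) is printed for the square lattice. For the triangular lattice I rely on the usual transfer of its proof, which rests on the block construction of [19], extended to general finite-range neighbourhoods in [20]. A reader who does not grant this should read "$\Lambda>\Lambda_c$" there as "(C3) holds". Only the supercritical statements are affected.

The idea of treating a long-lived patch as one site comes from metapopulation theory [22], and is used for graphs with large cliques in [23]. Here the patch dynamics is not monotone, CO must be kept out for all time, and the frozen N atoms contribute at leading order.

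Below, $c$ and $C$ are constants independent of $n$, and $\mathcal L$ is the generator. The numbers of vacancies, O, CO and N in a column are $V,O,M,s$. A column is *clean* if $M\le n/2$, and *alive* if $V\ge\lambda/20$. Time is cut into *slices* of length $\ell=n^{0.99}$. I write $h=\kappa\ell$, which is of order $\lambda^2n^{-0.01}$.

I begin with the time dependence of one column. A clean column with $1\le V\le\lambda/10$ has no CO and at least $n-\lambda$ oxygen atoms. Its $V$ grows by one at rate at least $\lambda V(1-o(1))$, and drops by at most two at rate at most $V(V+11)$. For larger $V$ the drops have rate at most $V(V+11+\lambda)$, while $2^{-\lambda/10}<n^{-0.069}$. Whatever the other columns do, therefore,

$$\mathcal L\,2^{-V}\le-\tfrac{\lambda}{10}\,2^{-V}+n^{-0.06}\qquad(V\ge1). \tag{5}$$

Dynkin's formula and Markov's inequality give the following, as long as the column is clean.

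- **(E1)** For $1\le t\le\lambda^{20}$, an alive column keeps a vacancy up to time $t$ and is alive at time $t$, except with probability $n^{-0.02}$.
- **(E2)** A column with $V\ge1$ does the same except with probability $o(1)$. Indeed, any fixed number of the first changes of a small $V$ are increases with probability $1-o(1)$.
- **(E3)** An isolated column has $P(0<V_t<\lambda/20)\le n^{-0.02}$ for all $t\ge1$.

While an isolated column contains O, the pair $(V,s)$ jumps to $(V+1,s)$ at rate $\lambda V$. At rate $V(V-1)$ it jumps to $(V-2,1)$ if $s=0$, and to $(V,0)$ if $s=1$. It can die only from $(2,0)$, and is then left with an N.

**Lemma 1.** *Started alive, this chain dies within a slice with probability $h(1+o(1))$. The mean time it spends in the slice with $|V-\lambda|>\lambda^{2/3}$ is $o(\ell)$.*

*Proof.* Put $m=V+s-1$ and divide all rates by $V$. Then $m$ rises at rate $\lambda$ and falls at rate $m-s$, and each fall flips $s$. Suppress the fatal jump from $(m,s)=(1,0)$, and record a *mark* whenever it would occur.

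Let $a_m,b_m$ be the stationary probabilities of $(m,0),(m,1)$, and let $\pi_m=a_m+b_m$. Then $\lambda a_1=b_2$, and for $m\ge2$

$$\begin{aligned}\lambda\pi_{m-1}&=ma_m+(m-1)b_m,\\ (\lambda+m)a_m&=\lambda a_{m-1}+mb_{m+1},\\ (\lambda+m-1)b_m&=\lambda b_{m-1}+(m+1)a_{m+1}.\end{aligned} \tag{6}$$

Write $u_m=(a_m-b_m)/\pi_m$ and $f_m=(1-u_m)/2$. The first equation says that $\pi_m/\pi_{m-1}=\lambda/(m-f_m)$, so $\pi$ is concentrated within $O(\sqrt\lambda)$ of $\lambda$. The difference of the other two is

$$u_m+d_{m+1}=\frac{m-f_m}{\lambda}(u_{m-1}-d_m),\qquad d_m=u_m+\frac{1-u_m^2}{2(m-f_m)}.$$

Hence

$$u_m+u_{m+1}=\frac m\lambda(u_{m-1}-u_m)-\frac{1-u_{m+1}^2}{2m}+O(m^{-2}+\lambda^{-1}). \tag{7}$$

Fix a large even $K$. Divide (7) by $m$ and sum over $K<m\le K'$, where $K'\le2\lambda$. The first term on the right telescopes, so $\sum u_m/m=O(1/K)+o(1)$. Thus $\sum f_m/m=\frac12\ln(K'/K)+O(1/K)+o(1)$. Multiplying the ratios $\pi_m/\pi_{m-1}$ and normalizing gives

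$$\pi_K=e^{-\lambda}\frac{\lambda^K}{K!}\Big(\frac K\lambda\Big)^{1/2}e^{O(1/K)+o(1)}. \tag{8}$$

For $K\le m\le\lambda^{3/5}$, equation (7) gives $u_{m\pm1}=-u_m+O(1/m+m/\lambda)$. Inserting this into (7) and taking two steps yields

$$u_{m+2}=(1+4m/\lambda)u_m+O(m^{-2}+\lambda^{-1}+m^2\lambda^{-2}).$$

Over this range the product of the factors diverges, and the errors sum to $O(1/K)+o(1)$. Since $|u_m|\le1$, backward iteration gives $u_K=O(1/K)+o(1)$. So $b_K$ is asymptotically $\pi_K/2$.

For fixed $m$, (6) gives $b_{m+1}=\lambda a_m/m$ and $a_{m+1}=\lambda b_m/(m+1)$, up to errors $O(\pi_{m+1}/\lambda)$. Therefore $b_K=a_1\lambda^{K-1}/((K-1)!!)^2+o(\pi_K)$. Combine this with (8) and Wallis's formula $(K-1)!!/K!!\sim\sqrt{2/\pi K}$. Letting $K\to\infty$ last, we get $a_1\sim\lambda^{1/2}e^{-\lambda}/\sqrt{2\pi}$.

Restoring the rates weights each state by $1/V$. So the stationary rate of marks is $\lambda a_1(1+o(1))\sim\kappa$.

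With the true rates, $m$ jumps at rate at least $\lambda$, is biased towards $\lambda$, and has drift of order $-m^2$ above $2\lambda$. An up-and-down excursion flips $s$. Hence the hitting time $\tau$ of $(\lfloor\lambda\rfloor,0)$ has mean $O(\lambda^2)$ from every state. For a bounded function $\varphi$ with stationary mean $\bar\varphi$, put $g(a)=E_a\int_0^\tau(\varphi-\bar\varphi)\,dt$. Writing $Y$ for the chain,

$$E_a\int_0^\ell\varphi\,dt=\ell\bar\varphi+g(a)-E_a\,g(Y_\ell).$$

An indicator function $\varphi$ gives the second claim.

Now let $\varphi$ be the rate of marks. By (E1) and (E2), $g$ is $O(n^{-0.02})$ at alive states and $o(1)$ everywhere. Also (E3) holds for the modified chain. The mean number of marks in the slice is thus $h(1+o(1))$. After a mark, the mean number of further marks is $o(1)$. This proves the first claim. ∎

Next I restore the coupling between columns. Let $D$ be a fixed finite connected set of columns, and $D^r$ the set of columns within distance $r$ of it.

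The local estimates are proved for *driven* processes. In these, the configuration in a finite set $Q\supset D^{20}$ jumps at the rates of the model, while the exterior is chosen by an arbitrary rule depending on the past. The model itself is an example. All errors are uniform in the rule and in the initial configuration. A column is *tame* if it has no CO and $V\le10\lambda$.

**Lemma 2.** *The following hold with probability $1-o(1)$.*

*(a) If one column of $D$ is clean at time 0, all columns of $D$ are CO-free with $V\le5\lambda$ throughout $[1,n]$. If that column starts CO-free, it is clean throughout $[0,n]$.*

*(b) If all columns of $D^1$ start CO-free with $V\le5\lambda$, all columns of $D$ are tame throughout $[0,n]$.*

*Proof.* Consider a time interval of length $n^{-1/2}$. Except with probability $e^{-c\sqrt n}$, each column near $D$ receives at most $2\lambda\sqrt n$ CO molecules.

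The quantity $O_x-M_x\in[-n,n]$ decreases only when CO arrives in $x$ or in a neighbour. So its total increase is at most $3n$. Each NO arriving in $x$ raises this quantity in $x$ or in a neighbour, so at most $21n$ arrive. Their compensator $\int V_x(V_x-1)\,dt$ is then at most $42n$, except with probability $e^{-cn}$.

At some moment, therefore, all columns of $D^1$ have $V\le Cn^{3/4}$. Each is then almost full of O or almost full of CO. Adjacent columns must be of the same type, since otherwise an O would touch a CO. The clean column cannot have become full of CO, so all are full of O.

A column loses at most $14\lambda\sqrt n$ oxygen atoms in one interval. Repeating the argument $n^{3/2}$ times shows that $O_x\ge n/2$ on $D^1$ throughout $[n^{-1/2},n]$. In case (b) this holds from time 0.

For $x\in D$, the number $W=n-O_x$ now rises at rate at most $\lambda(W+6)$ and falls at rate at least $(W-1)(W-2)$. Its drift above $3\lambda$ is at most $-W^2/2$, so it reaches $3\lambda$ in mean time $O(1/\lambda)$. Also $\mathcal L2^W\le C\lambda^24^\lambda$. Hence $W$ reaches a level $b$ by time $n$ with probability at most $2^{-b}(2^{W_0}+C\lambda^2n4^\lambda)$. Take $b=5\lambda$ for (a) and $b=10\lambda$ for (b). ∎

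Since $1/\kappa=o(n)$, failure of tameness contributes only $o(1)$ over any period of order $1/\kappa$. I stop the process if it fails. Call a set of columns *settled* if each is dead or alive, and every clash within the set is between dead columns.

**Lemma 3.** *Suppose $D^{10}$ is tame.*

*(a) Whatever its initial state, $D^5$ is settled at the end of a slice with probability $1-o(h)$.*

*(b) Suppose $D^5$ is settled at the start of a slice. Up to errors $o(h)$ in the probabilities, at most one of the following events affects $D$.*

- *An alive column dies and becomes natural. This has probability $h$.*
- *An alive column $x$ makes one given dead neighbour alive. This has probability $7\Lambda h/10$.*
- *An alive column $x$ makes alive some of the $k\ge1$ dead neighbours that hold their N in a given layer. A given one of them becomes alive with probability $3\Lambda h/10$ if $k=1$, and with at most this probability if $k>1$.*

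*The other alive columns of $D$ keep a vacancy throughout and end alive. The other dead columns are untouched, and the natural ones end natural.*

*Proof.* Call the removal of an O that creates a clash an *encounter*. A given O is removed at rate $O(\lambda^2/n)$, and each column has $O(\lambda)$ sites without O. So encounters near $D$ have rate $O(\lambda^3/n)$, and a slice contains one with probability $O(\lambda h)$.

Columns interact only through an encounter (a CO reacting with an O of another column is one) or through a clash between adjacent sites. In the absence of both, they can be coupled to independent isolated columns.

Suppose one column of a clash is not dead. Its site can be covered with O by at most five prescribed events: three CO arrivals, an NO arrival that removes the N from the site if necessary, and the arrival of the O. Events affecting the column have total rate $O(\lambda^2)$. So the clash disappears within unit time with probability at least $\lambda^{-11}$.

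A clash between adjacent sites always involves a column that is not dead, because N atoms cannot be adjacent. Hence, except with probability $O(e^{-\lambda^2/2})$, a period $\lambda^{13}$ without encounters removes all adjacent clashes. After that, dead columns stay dead, and a second such period leaves only clashes between dead columns.

Put $t_1=2\lambda^{13}$. With probability $1-o(h)$ there is no encounter in the last $2t_1$ of the slice. Part (a) then follows from (E3).

For (b), each of the following events in $D^3$ has probability $o(h)$:

- two encounters, two deaths, or a death followed by an encounter, which have probability $O(\lambda^2h^2)$;
- an encounter in the first unit of time or in the last $2t_1$, which has probability $O(\lambda^{16}/n)$;
- a first encounter while some column has $0<V<\lambda/20$, which has probability $O(\lambda hn^{-0.02})$ by (E3);
- an encounter followed by the death of an alive column, which has probability $O(\lambda h(n^{-0.02}+h))$, by (E1) for the next $t_1$ and Lemma 1 afterwards.

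Thus deaths have the isolated probability $h(1+o(1))$ and occur without an encounter. The N left behind is then in no clash.

A dead column $y$ can acquire a vacancy from an alive neighbour $x$ in two ways.

First, a CO arriving in $x$ may react with the O in the same layer of $y$. The rate is $(1+o(1))\lambda V_x/n$. By Lemma 1 the probability in the slice is $(1+o(1))\lambda^2\ell/n=(7\Lambda/10+o(1))h$. No other dead column is touched, since its N would already have clashed with the vacancy in $x$.

Second, a CO arriving in $x$ may remove the O from $(x,i)$, where $i$ is the layer of the N in $y$. This has the same probability to leading order. The site $(x,i)$ then receives O and N at equal rates $V_x-1$. An O ends the process. If $k=1$, an N reacts with that of $y$ surely when $s_x=0$, and with probability $1/2$ when $s_x=1$. Otherwise it reacts within $x$, and the site is vacant again.

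The two values of $s_x$ are asymptotically equally likely at such an arrival. Indeed, by (5) we may suppose that $V_x\ge\lambda/40$ throughout, and then

$$\mathcal L\,\frac{1-2s_x}{V_x}=-2(1-2s_x)(V_x-1)+O(1).$$

Integrate up to the next arrival of NO on $(x,i)$, which takes mean time $O(1/\lambda)$. This gives $E\int(1-2s_x)(V_x-1)\,dt=O(1/\lambda)$. The left side is the difference between the probabilities that this arrival is an N with $s_x=0$ and an N with $s_x=1$.

The limiting probability $r$ of removing the N of $y$ therefore satisfies

$$r=\tfrac14+\tfrac14\big(\tfrac12+\tfrac12r\big),\qquad r=\tfrac37. \tag{9}$$

For $k>1$ each arriving N chooses $y$ with no greater probability, so $r\le3/7$. This gives the third event, since $\frac37\cdot\frac7{10}=\frac3{10}$.

In both cases a column that acquires a vacancy becomes alive with probability $1-o(1)$, by (E2), so failures contribute $o(h)$. Finally, by (a), a natural column can end in a clash only if its partner has died after an encounter. This has been excluded. ∎

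A period $t/\kappa$ contains $t/h$ slices, so the errors in Lemma 3 add up to $o(1)$. Measure time in units of $1/\kappa$, and let $A_t$ be the set of alive columns. Two comparisons follow.

The process $\zeta$ is monotone for the order $-1<0<1$. The death rates in Lemma 3 equal those in (3), and the birth rates are at least as large. Hence, with probability $1-o(1)$, the labels dominate $\zeta$ confined to $D$. I call this the *lower comparison*.

For the *upper comparison*, let $F(t,A)$ be the probability that a contact process started from the origin leaves $D$ by time $t$ or meets $A$ at time $t$. By duality, $F$ solves the backward equation of the contact process on $D$ with occupied exterior. It is increasing in $A$, and

$$F(t,A\cup S)-F(t,A)\le\sum_{y\in S}\big[F(t,A\cup\{y\})-F(t,A)\big].$$

Each alive neighbour infects a given column at total rate at most $\Lambda$. So $F(t-t',A_{t'})$ is a supermartingale in $t'$ up to $o(1)$, even when infections are simultaneous. Thus

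$$P(0\in A_t)\le F(t,A_0)+o(1). \tag{10}$$

*Proof of Theorem 1.* Lemma 2 gives tameness, from time 1 for the empty lattice and from time 0 otherwise. With probability $1-o(1)$ there is no encounter near $D$ in the tame part of the first slice. By (E1), (E2) and Lemma 1, the columns that started with a vacancy are alive at its end, and the others are unchanged.

All dead columns are then natural or pure O, and Lemma 3 preserves this. Only $k=1$ occurs, and the rates are exactly (3). So the labels in $D$ lie between the versions of $\zeta$ with empty and with occupied exterior. These agree near the origin with probability tending to one as $D$ increases to $H$. ∎

The same proof works on a torus of fixed size. It shows that the absorbing configuration reached from the empty lattice is natural with probability tending to one, which justifies the name. For a finite seed on $H$, activity leaves a large box only by making one of its boundary columns alive. Hence the survival probability up to time $t/\kappa$ converges, as do the laws of the number and spread of the active columns.

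I now turn to the steady state, where estimates over a finite time do not suffice. Let $B=B_0$ be an $L\times L$ box with $L\ge100$, and let $B_j$ be its translate by $jL$ along an axis. Declare some configurations on $B^{11}$, and their translates, to be *good*.

**Lemma 4.** *Suppose that in every driven process on $Q=(B_{-1}\cup B_0\cup B_1)^{40}$ with $B_0$ initially good, both $B_{\pm1}$ are good at time $T_0$ with probability at least $1-\gamma$. Then each statement below holds for the model with a probability that tends to one as $\gamma\to0$, uniformly in the other parameters.*

- *If one box is initially good, some box is good at every multiple of $T_0$.*
- *If all boxes are initially good and $j+k$ is even, $B_j$ is good at time $kT_0$.*

*Proof.* On the finite set of configurations $\sigma$ of $Q$, solve

$$-\partial_tw(t,\sigma)=\max_{\text{exterior}}\mathcal Lw(t,\sigma),$$

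with $w(T_0,\cdot)$ the indicator of failure. Then $w(0,\sigma)$ is the failure probability of the driven process that always picks a maximizing exterior. So $w(0,\sigma)\le\gamma$ when $B_0$ is good.

Under the true dynamics $w(t,\sigma_t)$ is a nonnegative supermartingale. For boxes whose indices differ by more than 4, these supermartingales have no common jumps. Their product is therefore a supermartingale.

Call $(j,k)$ closed if $B_j$ is good at time $kT_0$ but one of $B_{j\pm1}$ is not good at time $(k+1)T_0$. Conditioning level by level, any $I$ points at mutual distances greater than 4 are all closed with probability at most $\gamma^I$. Under this hypothesis, oriented percolation from a point has probability tending to one as $\gamma\to0$ [24, Theorem 4.1]. Applying this forwards and backwards in time gives the two statements. ∎

For a first application, let good mean that the central column is clean, and take $T_0=1$ in the original time units. Lemma 2 gives $\gamma=o(1)$. From the empty lattice, therefore,

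$$\sup_{t\ge1}P(\text{the origin is not clean at time }t)\to0. \tag{11}$$

*Proof of Theorem 2(i).* Call a column *defective* if it contains a vacancy or CO. Call it *exposed* if it is defective and it or a neighbour is clean.

Let $U$ be the ball of radius $L$ about the origin, and let $\tau=L/\kappa$. By Lemmas 2 and 3, (10) and (C1), the following two events have probability at most $\varepsilon=CLe^{-cL}+o(1)$:

- starting with a clean column in $U$, the origin is defective at some time in $[\tau,2\tau]$;
- starting with no defect within distance $L-1$, the origin is defective at some time in $[0,2\tau]$.

To pass from fixed times to intervals, note that a dead column is untouched unless it becomes alive. It then stays alive for a time $1/\kappa$ with probability $e^{-1}-o(1)$.

Start from the empty lattice. Let $e_k$ be the probability that the origin is exposed during $[k\tau,(k+1)\tau]$, and $\phi_k$ the probability that it is not clean at time $k\tau$. To bound $e_{k+1}$, distinguish three cases at time $k\tau$.

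1. The ball $U$ contains a clean column and a defective one. Then it contains an exposed one, and the contribution is at most $\varepsilon|U|e_k$.

2. The ball has no defect. The first defect to appear in it is on its boundary and is exposed. Stopping at that moment gives a contribution of at most $\varepsilon|U|(e_k+e_{k+1})$.

3. The origin is not clean. If it is exposed in the next interval, Lemma 2 makes it clean at time $(k+3)\tau$ with probability at least $1/2$. The contribution is at most
$$2(\phi_k-\phi_{k+3})+2P(\text{clean at }k\tau,\text{ not clean at }(k+3)\tau).$$
For the last event, stop when the origin is first defective. It is then exposed, and either the time is $k\tau$ or the origin is CO-free. Lemma 2 bounds the probability by $o(1)(e_k+e_{k+1}+e_{k+2})$.

Taking $L$ and then $n$ large, we obtain

$$e_{k+1}\le\tfrac18(e_k+e_{k+1}+e_{k+2})+2(\phi_k-\phi_{k+3}). \tag{12}$$

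Multiply by $\xi^k$, sum over $k$, and let $\xi\uparrow1$. The last term telescopes, so $\sum_ke_k<\infty$. Every column is therefore exposed in only finitely many intervals.

A column cannot pass between having no defect and not being clean without being exposed. Nor can two neighbours be of these opposite types without one being exposed. So either all columns end without defects, or all end not clean. The alternative is translation invariant, so by ergodicity of the Poisson clocks it has probability 0 or 1. Equation (11) excludes the second case.

For a finite modification of a background, sum the probabilities $e_k$ and $\phi_k$ over all columns. The sums grow at most polynomially in $k$, since defects spread at finite speed for fixed $n$. Inequality (12) holds for them too. A finite nonempty set of defects always contains an exposed column, so the mean absorption time is finite. ∎

*Proof of Theorem 2(ii).* That slower first infections need not prevent survival is known for $\zeta$ itself [8]. I need a finite-volume form. Fix $\varepsilon>0$, and let $T$ be a time to be chosen. Call $B$ good if $B^{11}$ is entirely vacant, or if all of the following hold:

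- $B^{11}$ is CO-free with $V\le5\lambda$ in every column, and $B^5$ is settled;
- each column of $B$ is alive or natural;
- the contact process confined to $B$, started from the alive columns, survives to time $T$ with probability at least $1-\varepsilon$.

Take $T_0=T/\kappa$, rounded to whole slices. Lemmas 2 and 3 supply the first condition for $B_{\pm1}$ at time $T_0$. A vacant box is fully alive after one slice, as in Theorem 1. By the lower comparison, it remains to check the other two conditions for $\zeta$ confined to $B_{-1}\cup B_0\cup B_1$. In the next three paragraphs, $o(1)$ refers to $L\to\infty$.

While $\zeta$ has an occupied site, any given site of $B_1$ becomes occupied within time $L$ with probability at least $e^{-CL}$. Put $G=e^{2CL}$.

By (C3) and additivity, some $b\in B_1$ has $f(e^{cL^2})\ge1/(2L^2)$. Here $f(t)$ is the probability that the contact process confined to $B_1$, started from $b$, survives to time $t$. The powers of $G$ below $e^{cL^2}$ are of order $L$ in number, and $\ln f$ drops by $O(\ln L)$ in total. So some $j\ge1$ with $G^{j+2}\le e^{cL^2}$ satisfies $f(G^{j+2})\ge(1-o(1))f(G^j)$. Choose $T=G^{j+1}$.

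Wait until every site of $B_1$ has been occupied once, so that none is in state $-1$. Then repeatedly wait for $b$ to be occupied, and follow its descendants within $B_1$. Unless $\zeta$ dies first, a trial lasting for time $G^j$ begins after mean time at most

$$L^3e^{CL}+2L^2(G^j+Le^{CL})=o(T).$$

That trial lasts for time $G^{j+2}\ge2T$ with probability $1-o(1)$. Meanwhile $B_0$ stays occupied up to time $T$ with probability at least $1-\varepsilon$. By Markov's inequality, $B_1$ fails to be good at time $T$ with probability at most $\varepsilon+o(1)/\varepsilon$. The same holds for $B_{-1}$.

Lemma 4 thus applies with $\gamma=3\varepsilon$, for $L$ and then $n$ large. A good box retains a vacancy for a time $T_0$ with probability at least $1-\varepsilon-o(1)$. So from the empty lattice,

$$\inf_tP(B_0\cup B_1\text{ contains a vacancy at time }t)\ge1-\varepsilon', \tag{13}$$

where $\varepsilon'\to0$ as $\varepsilon\to0$. Hence $\rho_n>0$.

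A single vacancy in any background makes its column alive, by (E2). By the lower comparison and (C3), it then creates a fully alive good box with positive probability. Lemma 4 gives survival. ∎

*Proof of Theorem 2(iii).* By (11), stationarity, and Lemmas 2 and 3, any finite set is tame and settled in a steady state with probability $1-o(1)$. Let $\nu$ be a limit point of the laws of the labels.

By Lemma 3 the label $-1$ is never created in the limit. By the lower comparison it is removed with positive probability in unit time if some column is alive. Stationarity therefore forbids the labels $1$ and $-1$ to occur together under $\nu$. It follows that the law of the alive set under $\nu$ is stationary for the contact process.

By (C2) this law is a mixture of the empty state and the state of density $\Theta(\Lambda)$. If $\Lambda\le\Lambda_c$, the two coincide. If $\Lambda>\Lambda_c$, (13) shows that the empty state has weight zero. Hence the origin is alive with probability tending to $\Theta(\Lambda)$. By Lemma 1 and stationarity, $V/\lambda$ differs from the indicator of this event by $o(1)$ in probability.

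Each CO arrival lowers the total of $O-M$ by one, and each NO arrival raises it by one. In a translation-invariant stationary state the two rates balance, so $\lambda EV\ge E[V(V-1)]$. Thus $EV^2\le(\lambda+1)^2$, and $V/\lambda$ is uniformly integrable. Since $np\sim\lambda$, we get $\rho_n/p=EV/(np)\to\Theta(\Lambda)$.

For a seed in a natural background, convergence at finite times bounds the limiting survival probability above by $\Theta(\Lambda)$. Conversely, let $\Lambda>\Lambda_c$. A surviving contact process almost surely fills some translate of $B$ at an integer time. By Theorem 1 the model therefore creates a good box with probability at least $\Theta(\Lambda)-\varepsilon$. Lemma 4, with $\varepsilon\to0$, gives the matching lower bound. ∎

In conclusion, the CO-NO rules on a surface of many layers reduce to directed percolation in (2+1) dimensions, both in the spreading of a seed and in the steady state, with the critical point (4). The absorbing configuration matters at leading order, since frozen N atoms carry three tenths of the transmission. Natural configurations give the contact process itself, as observed in simulations [3,11]. Pure oxygen gives a process of the kind proposed in [7], with first infection ratio $7/10$.

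The limit $n\to\infty$ is taken before $\Delta\to0$. The exponents at a fixed number of layers, and in particular those of the single layer studied in [11], remain known only from simulations.
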